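# SOP₄ and the non-existence of universal models: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that the non-existence results for universal linear orders hold for every first order theory with the 4-strong order property. The proof rests on one lemma: in a directed graph without 4-cycles, a single invariant distinguishes well ordered chains from chains of small density. Regular and singular cardinals are treated together.

## §0 Introduction

Kojman and Shelah [KjSh:409] found that club guessing rules out universal linear orders in many cardinals. These include every regular $\lambda$ with $\theta^+<\lambda<2^\theta$ for some $\theta$, and many singular cardinals. Results on successors of regular cardinals were added in [Sh:457, §3]. Shelah then proved in [Sh:500, Theorem 2.13] that these non-existence theorems hold for every theory with SOP₄. If the witnessing formula is existential, they hold even for embeddings that are not elementary. See [Dj] for a survey, and [Sh:1029] for a different sufficient condition.

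The earlier proof has three parts. A linear order with prescribed invariants is built by transfinite induction [KjSh:409, 3.4, 3.7]. Its invariants are then compared with those of a model containing it, by a case analysis of cuts definable in elementary submodels [Sh:500, 2.13–2.19]. Finally, the invariants are counted.

$$*\qquad *\qquad *$$

Here the first two parts are replaced by §1. The order is lexicographic, and the invariant is computed only in the target structure. So no inductive construction, preservation lemma or elementary submodel is needed, and the only tool in §1 is Fodor's lemma. In §2 we count, using the same club guessing as the earlier proof, and obtain the theorem (2.2). In §3 we treat the further claims of [Sh:457, §3]. Two of them need a qualification already for linear orders, which is stated in 3.3.

Several ideas are borrowed. The proxies of 1.1 adapt conditions $(*)_1$–$(*)_3$ in the proof of [Sh:500, 2.13]. Counting along a guessing sequence, the use of a small order with many cuts, and the use of covering numbers come from [KjSh:409]. Coding by tuples comes from [Sh:457, 3.1]. Pressing down on lexicographically ordered ladders goes back to Baumgartner [Ba].

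For a set $C$ of ordinals, $C(i)$ is its $i$-th element, and $\operatorname{nacc}C=\{\alpha\in C:\sup(C\cap\alpha)<\alpha\}$.

## §1 Reading a chain in a graph without 4-cycles

**1.0 Hypothesis.** 1) $\kappa$ is regular and uncountable, and $2^\sigma\ge\kappa$ for some $\sigma<\kappa$.

2) $\to$ is a binary relation on $\kappa$ with no *4-cycle*. That is, there are no $x_0\to x_1\to x_2\to x_3\to x_0$, distinct or not.

**1.1 Definition.** Let $a,b,\gamma,\delta<\kappa$.

1) $b$ is a *$\gamma$-proxy* of $a$ if $b\to a$ and, for every $c<\gamma$ with $c\to a$, there is $y$ with $c\to y\to b$.

2) $\operatorname{inv}(a,\delta)=0$ if for every $\gamma<\delta$ some $b<\delta$ is a $\gamma$-proxy of $a$. Otherwise $\operatorname{inv}(a,\delta)=1$.

**1.2 Definition.** We fix two linear orders on $\kappa$, independent of $\to$. The order $<_0$ is the usual one. For $<_1$, take the least $\sigma$ with $2^\sigma\ge\kappa$ and distinct $r_\alpha\in{}^\sigma2$ for $\alpha<\kappa$. Let $\alpha<_1\beta$ mean that $r_\alpha$ precedes $r_\beta$ lexicographically.

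**1.2A Observation.** Every $S\subseteq\kappa$ has a subset $D$ of cardinality $<\kappa$ such that, whenever $\delta<_1\xi<_1\varepsilon$ are in $S$, some $d\in D$ satisfies $\delta<_1d<_1\varepsilon$.

*Proof.* For each $u\in{}^{<\sigma}2$, put into $D$ one $d\in S$ with $u\subseteq r_d$, if there is one. The minimality of $\sigma$ and the regularity of $\kappa$ give $|D|<\kappa$. Given $\delta,\xi,\varepsilon$, use an initial segment $u$ of $r_\xi$ long enough to disagree with both $r_\delta$ and $r_\varepsilon$. $\square_{1.2A}$

**1.3 Lemma.** Let $\ell\in\{0,1\}$ and let $S\subseteq\kappa$ be stationary. Suppose that $a_\delta<\kappa$ for $\delta\in S$, and that $a_\delta\to a_\varepsilon$ whenever $\delta<_\ell\varepsilon$ are in $S$. Then $\operatorname{inv}(a_\delta,\delta)=\ell$ for some $\delta\in S$.

*Proof.* **Case $\ell=0$.** For each $\gamma<\kappa$, use regularity to choose $\varepsilon(\gamma)\in S$ so large that every $c<\gamma$ with an arrow to some $a_\xi$ has an arrow to some $a_\xi$ with $\xi<\varepsilon(\gamma)$. Take $\delta\in S$ closed under the maps $\gamma\mapsto\varepsilon(\gamma)$ and $\gamma\mapsto a_{\varepsilon(\gamma)}$.

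Given $\gamma<\delta$, let $b=a_{\varepsilon(\gamma)}$. Then $b<\delta$ and $b\to a_\delta$. If $c<\gamma$ and $c\to a_\delta$, then $c\to a_\xi\to b$ for some $\xi<\varepsilon(\gamma)$. So $b$ is a $\gamma$-proxy of $a_\delta$, and $\operatorname{inv}(a_\delta,\delta)=0$.

**Case $\ell=1$.** Take $D$ as in 1.2A, and $\gamma<\kappa$ above all $a_d$ with $d\in D$. If the conclusion fails, then for each $\delta\in S$ above $\gamma$ the vertex $a_\delta$ has a $\gamma$-proxy below $\delta$. By Fodor's lemma, a single proxy $b$ serves three indices $\delta<_1\xi<_1\varepsilon$.

Choose $d\in D$ with $\delta<_1d<_1\varepsilon$. Since $a_d<\gamma$ and $a_d\to a_\varepsilon$, there is $y$ with $a_d\to y\to b$. Then
$$b\to a_\delta\to a_d\to y\to b$$
is a 4-cycle, a contradiction. $\square_{1.3}$

**1.4 Definition.** 1) Order $2\times\kappa$ as $(\kappa,<_0)$ followed by $(\kappa,<_1)$. View a partial function $f$ from $\kappa$ to $2$ as the sequence of pairs $(f(\alpha),\alpha)$, listed by increasing $\alpha$. Let $<_{\rm lx}$ be the lexicographic order on these sequences, with proper initial segments coming first. It is a linear order, and for $\delta\in\operatorname{dom}f$ and $\varepsilon\in\operatorname{dom}g$:

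$(*)$ if $f{\restriction}\delta=g{\restriction}\varepsilon$, $f(\delta)=g(\varepsilon)=\ell$ and $\delta<_\ell\varepsilon$, then $f<_{\rm lx}g$.

2) A family $\mathcal F$ of at most $\kappa$ partial functions on $\kappa$ is *tight* if there are sets $P_\beta$ for $\beta<\kappa$, each of cardinality $<\kappa$, such that
$$f{\restriction}\alpha\in\bigcup_{\beta<\alpha}P_\beta\qquad\text{whenever } f\in\mathcal F\text{ and }\alpha\in\operatorname{dom}f.$$

**1.5 Claim.** Let $\mathcal F$ be a tight family of partial functions from $\kappa$ to $2$. Suppose that $a_f<\kappa$ for $f\in\mathcal F$, and that $a_f\to a_g$ whenever $f<_{\rm lx}g$. Then there is a club $E\subseteq\kappa$ such that
$$f(\delta)=\operatorname{inv}(a_f,\delta)\qquad\text{for all }f\in\mathcal F\text{ and }\delta\in E\cap\operatorname{dom}f.$$

*Proof.* Otherwise there are a stationary $S$ and, for $\delta\in S$, functions $f_\delta\in\mathcal F$ defined at $\delta$ with $f_\delta(\delta)\ne\operatorname{inv}(a_{f_\delta},\delta)$. By Fodor's lemma we may assume that all $f_\delta{\restriction}\delta$ lie in one $P_\beta$. As $|P_\beta|<\kappa$, we may further assume that $f_\delta{\restriction}\delta$ and $\ell=f_\delta(\delta)$ do not depend on $\delta$.

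By $(*)$, Lemma 1.3 applies to $\langle a_{f_\delta}:\delta\in S\rangle$. It gives $\delta\in S$ with $\operatorname{inv}(a_{f_\delta},\delta)=\ell$, a contradiction. $\square_{1.5}$

## §2 Theories with SOP₄ have few universal models

**2.1 Definition.** 1) A first order theory $T$ has *SOP₄*, witnessed by $\varphi(\bar x,\bar y)$ with $\bar x,\bar y$ of equal length, if:

- (a) $\varphi$ has no 4-cycle in any model of $T$;
- (b) some model of $T$ contains tuples $\bar a_n$ with $\varphi(\bar a_m,\bar a_n)$ for all $m<n<\omega$.

For complete $T$ this is [Sh:500, 2.5].

2) For infinite $\chi$ with $|T|\le\chi\le\lambda$, let $\operatorname{univ}(\chi,\lambda,T)$ be the least size of a family of models of $T$, each of cardinality $\le\lambda$, such that every model of $T$ of cardinality $\chi$ embeds elementarily into one of them. Let $\operatorname{univ}(\lambda,T)=\operatorname{univ}(\lambda,\lambda,T)$.

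3) For regular $\kappa\le\lambda$, write $\operatorname{cov}_\kappa(\lambda)$ for $\operatorname{cov}(\lambda,\kappa^+,\kappa^+,\kappa)$. This is the least size of a family $\mathcal A\subseteq[\lambda]^\kappa$ such that every set in $[\lambda]^{\le\kappa}$ is covered by fewer than $\kappa$ members of $\mathcal A$. Note that $\operatorname{cov}_\kappa(\kappa)=1$.

4) $\operatorname{Guess}(\theta,\kappa)$ means that there is a family $\mathcal C$ of at most $\kappa$ subsets of $\kappa$, each of order type $\ge\theta$, such that:

- (a) every club of $\kappa$ includes a member of $\mathcal C$;
- (b) for each $\alpha<\kappa$, the set $\{C\cap\alpha:C\in\mathcal C,\ \alpha\in\operatorname{nacc}C\}$ has cardinality $<\kappa$.

**2.2 Theorem.** Let $T$ have SOP₄, witnessed by $\varphi$. Let $\lambda\ge|T|$ and $\theta$ be infinite cardinals.

1) Suppose that $\theta<\kappa=\operatorname{cf}\kappa\le\lambda$, that $\operatorname{Guess}(\theta,\kappa)$ holds, and that $\kappa+\operatorname{cov}_\kappa(\lambda)<2^\theta$. Then $\operatorname{univ}(\chi,\lambda,T)\ge2^\theta$ whenever $\kappa+|T|\le\chi\le\lambda$.

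2) $T$ has no universal model in $\lambda$ in each of the following cases:

- (a) $\lambda$ is regular and $\theta^+<\lambda<2^\theta$;
- (b) $\lambda=\theta^+<2^\theta$ and $\operatorname{Guess}(\theta,\lambda)$ holds;
- (c) $\lambda$ is singular and not a strong limit, and the aleph function has fewer than $\lambda$ fixed points below $\lambda$.

Moreover, $\operatorname{univ}(\lambda,T)\ge2^\theta$ in (a) and (b), and $\operatorname{univ}(\lambda,T)>\lambda$ in (c).

3) If $\varphi$ is existential, in particular if it is quantifier free, then all of this holds for arbitrary embeddings in place of elementary ones.

**2.2A Remark.** For linear orders, (a) is [KjSh:409, 3.6, 3.10], and (b) contains [Sh:457, 3.5]. Part (1) and case (c) give the singular case, [KjSh:409, §4]. The side condition on the cofinality made there when $\lambda=\aleph_\lambda$ (see [Dj, §2]) is not needed.

We quote two theorems of Shelah. They serve only to verify the hypotheses of part (1) in cases (a) and (c).

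**2.3 Fact.** 1) If $\theta^+<\kappa=\operatorname{cf}\kappa$, then $\operatorname{Guess}(\theta,\kappa)$ holds. (See [Sh:420] and [Sh:g]. A stronger form is recorded as [KjSh:409, Facts 3.8, 3.9].)

2) If $\delta<\aleph_\delta$ is a limit ordinal, then $\operatorname{cf}([\aleph_\delta]^{|\delta|},\subseteq)<\aleph_{|\delta|^{+4}}$. (See [Sh:g] or [AM, §7]. This is used only in case (c), when $\lambda=\aleph_\lambda$.)

**2.4 Claim.** Let $T$ have SOP₄, witnessed by $\varphi$. Let $\kappa$ satisfy 1.0(1), and let $\kappa+|T|\le\chi\le\lambda$. One can assign

- to each $M\models T$ of cardinality $\le\lambda$, a set $\operatorname{Inv}(M)\subseteq{}^\kappa2$ of cardinality $\le\kappa+\operatorname{cov}_\kappa(\lambda)$;
- to each tight family $\mathcal F$ of partial functions from $\kappa$ to $2$, a model $N_{\mathcal F}\models T$ of cardinality $\chi$,

so that the following holds. If some map from $N_{\mathcal F}$ to $M$ preserves $\varphi$, then there is a club $E\subseteq\kappa$ such that $f{\restriction}E$ extends to a member of $\operatorname{Inv}(M)$ for every $f\in\mathcal F$.

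*Proof.* The formula $\varphi$ defines a directed graph without 4-cycles on the tuples from $M$ of the length of $\bar x$. Add isolated vertices so that there are exactly $\lambda$ vertices. Take a family $\mathcal A$ of $\operatorname{cov}_\kappa(\lambda)$ sets of vertices as in 2.1(3). Identify each $A\in\mathcal A$ with $\kappa$ by a fixed bijection, and let $\operatorname{inv}_A$ be the invariant 1.1 of the graph induced on $A$. Put
$$\operatorname{Inv}(M)=\{\operatorname{inv}_A(a,\cdot):a\in A\in\mathcal A\}.$$

By compactness and the Löwenheim–Skolem theorem, choose $N_{\mathcal F}$ of cardinality $\chi$ containing tuples $\bar b_f$ for $f\in\mathcal F$, with $\varphi(\bar b_f,\bar b_g)$ whenever $f<_{\rm lx}g$.

Let $a_f$ be the image of $\bar b_f$ under a map into $M$ preserving $\varphi$. Cover $\{a_f:f\in\mathcal F\}$ by fewer than $\kappa$ sets $A\in\mathcal A$. For each of them, apply 1.5 in the graph on $A$ to the tight family $\{f\in\mathcal F:a_f\in A\}$. Let $E$ be the intersection of the resulting clubs. $\square_{2.4}$

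**2.5 Proof of 2.2.** 1) Since $\theta<\kappa<2^\theta$, Claim 2.4 applies. Let $\mathcal C$ witness $\operatorname{Guess}(\theta,\kappa)$. For $x\in{}^\theta2$ and $C\in\mathcal C$, define a partial function $f_{x,C}$ by
$$f_{x,C}(C(i+2))=x(i)\qquad(i<\theta).$$
For fixed $x$, the restriction $f_{x,C}{\restriction}C(i+2)$ is determined by $\beta=C(i+1)$ and $C\cap\beta$. Here $\beta<C(i+2)$ and $\beta\in\operatorname{nacc}C$. So $\mathcal F_x=\{f_{x,C}:C\in\mathcal C\}$ is tight, by 2.1(4)(b).

Suppose that $N_{\mathcal F_x}$ embeds into a model $M$ of $T$ of cardinality $\le\lambda$. Take $E$ from 2.4, and $C\in\mathcal C$ with $C\subseteq E$. Then for some $g\in\operatorname{Inv}(M)$,
$$x(i)=g(C(i+2))\qquad\text{for all }i<\theta.$$
Thus $x$ is determined by the pair $(g,C)$. So a single $M$ receives $N_{\mathcal F_x}$ for at most $\kappa+\operatorname{cov}_\kappa(\lambda)$ values of $x$. This bound is below $2^\theta$, so at least $2^\theta$ models $M$ are needed.

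2) For (a) and (b), use part (1) with $\kappa=\lambda$, together with 2.3(1) in case (a).

For (c), choose a regular $\theta$ with $\operatorname{cf}\lambda\le\theta<\lambda\le 2^\theta$. Then $2^\theta\ge\lambda^{\operatorname{cf}\lambda}>\lambda$. Choose a regular $\kappa$ with $\theta^+<\kappa<\lambda$ as follows.

- If $\lambda=\aleph_\alpha$ with $\alpha<\lambda$, take $\kappa>\alpha$.
- If $\lambda=\aleph_\lambda$, take $\kappa$ above the number of fixed points below $\lambda$. Every fixed point $\le\lambda$ then has cofinality $<\kappa$, since it is a limit of fixed points or has cofinality $\omega$.

By part (1) and 2.3(1), it suffices to show that $\operatorname{cov}_\kappa(\mu)\le\lambda$ for all cardinals $\mu\in[\kappa,\lambda]$. We use induction on $\mu$. The case $\mu=\kappa$ is trivial, so let $\mu>\kappa$.

If $\operatorname{cf}\mu\ne\kappa$, each set in $[\mu]^{\le\kappa}$ is a union of fewer than $\kappa$ bounded sets. So we take the union of the covering families for the ordinals in $[\kappa,\mu)$.

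If $\operatorname{cf}\mu=\kappa$, then $\mu=\aleph_\delta$ for a limit ordinal $\delta\ge\kappa$. The choice of $\kappa$ forces $\lambda=\aleph_\lambda$ and $\delta<\mu$. By 2.3(2), $[\mu]^{|\delta|}$ has a cofinal subfamily of size less than $\aleph_{|\delta|^{+4}}<\lambda$. Apply the induction hypothesis for $|\delta|$ inside each of its members, and take the union of the families obtained.

3) The embeddings were used only through 2.4, where they need only preserve $\varphi$. Every embedding preserves existential formulas. $\square_{2.2}$

## §3 On the remaining claims for successor cardinals

In this section $T$ has SOP₄. As before, arbitrary embeddings may be used if the witness is existential.

**3.1 Claim.** Let $\kappa\ge|T|$ satisfy 1.0(1), let $0<\sigma<\kappa$, and let $Y$ be a nonempty set with $|Y|\le2^\sigma$. There is $H\subseteq{}^\kappa Y$, of cardinality $\le\kappa^\sigma+\operatorname{univ}(\kappa,T)$, with the following property. For every tight family $\mathcal F$ of partial functions from $\kappa$ to $Y$, there is a club $E$ such that $f{\restriction}E$ extends to a member of $H$ for every $f\in\mathcal F$.

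*Proof.* We may assume $Y={}^\sigma2$, by composing with a retraction onto $Y$. Use 2.4 with $\chi=\lambda=\kappa$. Let $H$ consist of the functions $\alpha\mapsto\langle g_\zeta(\alpha):\zeta<\sigma\rangle$, where all $g_\zeta$ lie in one $\operatorname{Inv}(M)$ and $M$ ranges over a family witnessing $\operatorname{univ}(\kappa,T)$.

Given $\mathcal F$, the coordinate functions $\alpha\mapsto f(\alpha)(\zeta)$, for $f\in\mathcal F$ and $\zeta<\sigma$, form a tight family $\mathcal F'$. Embed $N_{\mathcal F'}$ into one of the models $M$ and apply 2.4. $\square_{3.1}$

Call a family of subsets of $\kappa$ *tight* if the zero functions on its members form a tight family.

**3.2 Conclusion.** Let $\lambda$ be regular, $\sigma<\lambda\le2^\sigma\le\lambda^+$ and $|T|\le\lambda^+$. Assume either $2^{<\lambda}=\lambda$ or

$(\circledast)$ there is a tight family $\mathcal B$ of subsets of $\lambda^+$ of order type $\lambda$ such that, for every club $E\subseteq\lambda^+$, the set $\{i<\lambda:B(i)\in E\}$ is unbounded [respectively, stationary] for some $B\in\mathcal B$.

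Then there is a family of at most $\lambda^++\operatorname{univ}(\lambda^+,T)$ functions in ${}^\lambda\lambda$ such that every $h\in{}^\lambda\lambda$ agrees with one of them on an unbounded [respectively, stationary] set.

*Proof.* We first check that $2^{<\lambda}=\lambda$ implies the stationary form of $(\circledast)$. We use [Sh:572, Claim 3.3], proved also in [SoSo, Theorem 2.1]. For regular uncountable $\lambda$, it provides clubs $C_\delta\subseteq\delta$ of order type $\lambda$, for $\delta<\lambda^+$ of cofinality $\lambda$, such that for every club $E$ some set $\{i:C_\delta(i+1)\in E\}$ is stationary. The sets $\{C_\delta(i+1):i<\lambda\}$ form a tight family, with $P_\beta$ the set of zero functions on members of $[\beta+1]^{<\lambda}$.

Now assume $(\circledast)$. Take $H$ from 3.1 with $\kappa=\lambda^+$ and $Y=\lambda$, noting that $(\lambda^+)^\sigma=\lambda^+$. Given $h$, the partial functions $B(i)\mapsto h(i)$, one for each $B\in\mathcal B$, form a tight family. Take its club $E$ from 3.1, and then $B$ from $(\circledast)$. Some $g\in H$ satisfies $g(B(i))=h(i)$ whenever $B(i)\in E$. So the functions $i\mapsto g(B(i))$, for $g\in H$ and $B\in\mathcal B$, are as required. $\square_{3.2}$

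**3.3 Discussion.** 1) Conclusion 3.2 is the SOP₄ form of [Sh:457, 3.1, 3.1A], which draw a combinatorial consequence from the existence of a universal linear order. Those claims also allow $2^{<\lambda}=\lambda^+$. In that subcase we have proved them only under $(\circledast)$.

The proof given there for linear orders appeals to the construction in [KjSh:409], whose hypothesis 3.7(3) is tightness. But it records only the weaker coherence condition 2.1(4)(b). The difference is harmless under full club guessing, as 2.5 shows. When only unboundedly many points are guessed, we do not know how to remove it, even for linear orders.

2) Claim 3.3 of [Sh:457] is an abstract diagonalization scheme. As printed in the arXiv version it cannot be taken literally, since with empty trees its hypotheses hold under GCH. Our 3.1 is the form of that scheme proved here.

## References

[AM] U. Abraham and M. Magidor, Cardinal arithmetic, in *Handbook of Set Theory*, Springer, 2010.

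[Ba] J. Baumgartner, A new class of order types, *Ann. Math. Logic* 9 (1976), 187–222.

[Dj] M. Džamonja, Club guessing and the universal models, *Notre Dame J. Formal Logic* 46 (2005), 283–300.

[KjSh:409] M. Kojman and S. Shelah, Nonexistence of universal orders in many cardinals, *J. Symbolic Logic* 57 (1992), 875–891; arXiv:math/9209201.

[Sh:g] S. Shelah, *Cardinal Arithmetic*, Oxford University Press, 1994.

[Sh:420] S. Shelah, Advances in cardinal arithmetic, in *Finite and Infinite Combinatorics in Sets and Logic*, Kluwer, 1993.

[Sh:457] S. Shelah, The universality spectrum: consistency for more classes, in *Combinatorics, Paul Erdős is Eighty*, vol. 1, 1993; arXiv:math/9412229.

[Sh:500] S. Shelah, Toward classifying unstable theories, *Ann. Pure Appl. Logic* 80 (1996), 229–255; arXiv:math/9508205.

[Sh:572] S. Shelah, Colouring and non-productivity of $\aleph_2$-c.c., *Ann. Pure Appl. Logic* 84 (1997), 153–174.

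[Sh:1029] S. Shelah, No universal group in a cardinal, arXiv:1311.4997.

[SoSo] D. Soukup and L. Soukup, Club guessing for dummies, arXiv:1003.4670.
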